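\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\D}{\mathrm{d}\kern0.2pt}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\bf An elementary proof of the bounds and non-existence theorem
for steady waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}

\begin{abstract}
A short proof is given of the theorem of Kozlov, Kuznetsov and Lokharu about steady
gravity waves on a unidirectional flow with continuous vorticity. All its assertions
(the bounds for the profile and for Bernoulli's constant, and the absence of waves
when this constant is large) are obtained by inserting explicit test functions into
the balance of vertical momentum. No result from the theory of elliptic equations is
used, and vorticity distributions need not be divided into classes.
\end{abstract}

\section{Introduction}

This note concerns two-dimensional steady gravity waves on a rotational flow of
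finite depth without counter-currents. The profile of such a wave is constrained by
the depths of the shear flows that share its flux and Bernoulli's constant. Bounds of
this kind go back to Keady and Norbury \cite{KN1,KN2}; Kozlov and Kuznetsov extended
them to arbitrary irrotational waves \cite{KK1} and to wider classes of vorticity
distributions \cite{KK2}.

For unidirectional flows with any continuous vorticity, the result is Theorem~1 of
Kozlov, Kuznetsov and Lokharu \cite{KKL}. Their proof relies on H\"older estimates
and Harnack's inequality for equations with bounded coefficients, on Hopf's lemma and
a substitute for it at infinity, and on an identity of Wheeler \cite{W}. Three classes
of vorticity distributions are examined in turn. The later paper \cite{KK3} admits
counter-currents when the vorticity is locally Lipschitz; it also depends on
Harnack's inequality and Hopf's lemma. Lokharu \cite{L} sharpened the bounds for
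$C^{2,\gamma}$ solutions, taking the theorem of \cite{KKL} as a starting point.

Our aim is to prove this theorem in full using only the divergence theorem and the
Cauchy--Schwarz inequality. The main change is in the shear flow chosen for
comparison. In \cite{KKL,KK3} its {\it depth} is the extreme height of the wave,
whereas here its {\it surface speed} is the extreme surface speed of the wave.
Bernoulli's equation then gives the boundary term in an energy identity a definite
sign along the whole surface, and so it is irrelevant whether the extremum is
attained.

\subsection{Statement of the problem}

The notation and scaling are those of \cite{KKL}. Water fills the domain
$D=\{x\in\RR,\ 0<y<\eta(x)\}$, where $\eta$ is positive and continuous. Given a
vorticity distribution $\omega\in C([0,1])$ and Bernoulli's constant $r>0$, the stream
function $\psi$ and the profile $\eta$ satisfy
\begin{align}
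&\psi_{xx}+\psi_{yy}+\omega(\psi)=0 \quad\mbox{in } D, \label{eq:pde}\\
&\psi(x,0)=0,\quad \psi(x,\eta(x))=1, \quad x\in\RR, \label{eq:kin}\\
&|\nabla\psi(x,\eta(x))|^2+2\eta(x)=3r, \quad x\in\RR. \label{eq:ber}
\end{align}
Equation (\ref{eq:pde}) may be understood in the sense of distributions. We write
$\hat\eta=\sup_\RR\eta$ and $\check\eta=\inf_\RR\eta$.

\subsection{Main result}

A solution that does not depend on $x$ is called a {\it stream solution}. Let
\[
\Omega(p)=\int_0^p\omega(t)\,\D t,\qquad s_0=\sqrt{2\max_{[0,1]}\Omega}\,,
\]
and for $s>s_0$ and $p\in[0,1]$ put
\[
U(p;s)=\sqrt{s^2-2\Omega(p)},\quad H(p;s)=\int_0^p\frac{\D t}{U(t;s)},\quad
\Phi(p;s)=\int_0^p\frac{\D t}{U^3(t;s)} .
\]
In the shear flow whose speed at the bottom is $s$, the streamline $\psi=p$ has
height $H$ and speed $U$. The depth and Bernoulli's constant of this flow are
\[
d(s)=H(1;s),\qquad {\cal R}(s)=[s^2-2\Omega(1)+2d(s)]/3 ,
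\]
and so ${\cal R}'(s)=\frac23 s\,[1-\Phi(1;s)]$.

The function $\Phi(1;s)$ decreases strictly from $+\infty$ to $0$. (It is unbounded
near $s_0$ because $s_0^2-2\Omega$ is a Lipschitz function having a zero in $[0,1]$.)
Hence $\Phi(1;s_c)=1$ for exactly one $s_c$. On $(s_0,s_c]$ the function ${\cal R}$
decreases strictly from $r_0={\cal R}(s_0+0)\leq+\infty$ to $r_c={\cal R}(s_c)$, and
on $[s_c,\infty)$ it increases strictly to $+\infty$. Thus the equation
${\cal R}(s)=r$ has a root $s_->s_c$ if $r>r_c$, and a second root $s_+\in(s_0,s_c)$
if $r_c<r<r_0$. The corresponding depths are $d_\pm=d(s_\pm)$.

\vspace{1mm}

\noindent{\sc Conditions (A).} The function $\psi$ is in $C^{1,\alpha}(\bar D)$, with
$\psi$ and $\nabla\psi$ bounded; $\psi_y\geq\delta$ on $\bar D$ for a constant
$\delta>0$; and $\eta\in C^{0,\alpha}_{loc}(\RR)$.

\vspace{1mm}

\noindent{\sc Theorem 1} (Kozlov, Kuznetsov and Lokharu). {\it Every non-stream
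solution of problem $(\ref{eq:pde})$--$(\ref{eq:ber})$ subject to conditions
{\rm (A)} has the following properties.

$(1)$ $r>r_c$, and $\eta(x)>d_-$ for every $x\in\RR$.

$(2)$ If $r<r_0$, then $\check\eta<d_+\leq\hat\eta$. If, in addition, $\hat\eta$ is
attained, then $d_+<\hat\eta$.

$(3)$ If $\Omega(1)=\max_{[0,1]}\Omega$, then $r<r_0$. In other words, for such
$\omega$ and $r\geq r_0$ only stream solutions satisfy conditions {\rm (A)}.}

\vspace{1mm}

In \cite{KKL}, the last assertion is stated under conditions (iii) of that paper.
They include the inequality $\Omega(\tau)<\Omega(1)$ for $0<\tau<1$, and so imply the
hypothesis of~(3).

\subsection{The partial hodograph transform}

We pass to the usual variables $q=x$, $p=\psi(x,y)$ (cf.\ \cite{CS,KKL}). By
conditions (A), this maps $\bar D$ homeomorphically onto the closure of
$S=\RR\times(0,1)$, and the map is a $C^1$-diffeomorphism in the interior. Regard the
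height $h=y$ and the velocity components $u=\psi_y$, $v=-\psi_x$ as functions of
$(q,p)$. Then $u$ and $v$ are bounded and continuous on $\bar S$, and
\[
u\geq\delta,\quad h_q=v/u,\quad h_p=1/u,\quad h(q,0)=0,\quad h(q,1)=\eta(q).
\]
In particular, $h$ is bounded and Lipschitz. If $v\equiv0$, then the solution is a
stream one.

Multiplying (\ref{eq:pde}) by $2\psi_y$, we get the balance of vertical momentum:
\[
(2\psi_x\psi_y)_x+\big(\psi_y^2-\psi_x^2+2\Omega(\psi)\big)_y=0 .
\]
(For a distributional solution, apply the identity
$(2f_xf_y)_x+(f_y^2-f_x^2)_y=2f_y\Delta f$ to mollifications $f$ of $\psi$; here
$\nabla f\to\nabla\psi$ and $\Delta f\to-\omega(\psi)$ locally uniformly.) Integrate
this against $\varphi(x,\psi(x,y))$ with $\varphi\in C_0^1(S)$. Since
$\partial_x=\partial_q-v\partial_p$, $\partial_y=u\partial_p$ and
$\D x\,\D y=\D q\,\D p/u$, the result is
\begin{equation}
(2v)_q=\big(u^2+v^2+2\Omega(p)\big)_p\quad\mbox{in } S \label{eq:hod}
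\end{equation}
in the sense of distributions.

\section{Proof of Theorem 1}

Fix a solution satisfying conditions (A) and put
\[
b(s)=\tfrac12\,[\,3r+2\Omega(1)-s^2\,].
\]
According to (\ref{eq:ber}), the speed at a surface point of height $b(s)$ is
$U(1;s)$. The function $b$ decreases strictly to $-\infty$ on $[s_0,\infty)$, and
\begin{equation}
b(s)-d(s)=\tfrac32\,[\,r-{\cal R}(s)\,]\quad\mbox{for } s>s_0. \label{eq:bd}
\end{equation}
In particular, $b(s_\pm)=d_\pm$.

\subsection{Auxiliary propositions}

In this subsection $s>s_0$ is fixed and omitted from the notation. By $c$ and $C$ we
denote various positive constants that may depend on $s$ and on the solution. Let
\[
w=h-H,\qquad F=(F_1,F_2)=(2v,\ U^2-u^2-v^2).
\]
Since $\nabla w=\big(v/u,\,(U-u)/(uU)\big)$, we have
\[
F\cdot\nabla w=\frac{u+U}{uU}\,\big[v^2+(U-u)^2\big].
\]
The functions $u$, $v$, $U$, $1/u$ and $1/U$ are bounded, and therefore
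\begin{equation}
F\cdot\nabla w\geq c\,|\nabla w|^2,\qquad |F|\leq C\,|\nabla w| . \label{eq:coer}
\end{equation}

Equation (\ref{eq:hod}) says that ${\rm div}\,F=0$, and (\ref{eq:ber}) says that
$F_2(q,1)=2[\eta(q)-b]$. Let $\phi$ be a bounded Lipschitz function on $\bar S$ with
$\phi(q,0)=0$. Apply the divergence theorem to $\phi F$ on $(q_1,q_2)\times(0,1)$.
(As $F$ is continuous on $\bar S$, this is justified by mollifying $F$ on slightly
smaller rectangles.) It shows that the bounded function
$m(q)=2\int_0^1v\,\phi\,\D p$ is Lipschitz and
\begin{equation}
m'(q)=\int_0^1F\cdot\nabla\phi\,\D p+2\,[\,b-\eta(q)\,]\,\phi(q,1)
\quad\mbox{a.e.} \label{eq:main}
\end{equation}

The unboundedness of the strip is dealt with by the following observation:
\begin{equation}
\mbox{\it if } m'\geq c\,m^2 \mbox{ \it a.e.\ on } \RR, \mbox{ \it then } m\equiv0 .
\label{eq:ric}
\end{equation}
Indeed, $m$ is non-decreasing, and so $m'\geq c\,m^2(q_0)$ to the right of $q_0$ if
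$m(q_0)>0$, and to the left of $q_0$ if $m(q_0)<0$. Either would make $m$ unbounded.

Each of the next three propositions comes from a choice of $\phi$ in (\ref{eq:main}).
The first choice is Wheeler's \cite[Lemma~3.1]{W}; it serves the same purpose in
\cite{KKL}.

\vspace{1mm}

\noindent{\sc Proposition 1.} {\it If $\Phi(1)\,(\eta-b)\geq\eta-d$ on $\RR$, then the
solution is a stream one.}

\vspace{1mm}

{\it Proof.} Take $\phi=-\Phi(p)$. Then
\[
F\cdot\nabla\phi=\frac{u^2+v^2-U^2}{U^3}
=\frac{v^2}{U^3}-2w_p+\frac{(u-U)^2(u+2U)}{u\,U^3}\geq\frac{v^2}{U^3}-2w_p .
\]
Since $\int_0^1w_p\,\D p=\eta-d$, identity (\ref{eq:main}) gives
\[
m'\geq\int_0^1\frac{v^2}{U^3}\,\D p+2\,\big[\Phi(1)(\eta-b)-(\eta-d)\big]
\geq c\int_0^1v^2\,\D p .
\]
Also $m^2\leq C\int_0^1v^2\,\D p$. Hence $m\equiv0$ by (\ref{eq:ric}), and then
$v\equiv0$. \hfill$\Box$

\vspace{1mm}

The second choice is the standard truncation from the proof of the weak maximum
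principle (cf.\ \cite[\S\,8.1]{GT}).

\vspace{1mm}

\noindent{\sc Proposition 2.} {\it If $\eta\leq b$ on $\RR$, then $w\leq0$ on
$\bar S$, and so $\hat\eta\leq d$. If $\eta\geq b$ on $\RR$, then $w\geq0$ on
$\bar S$, and so $\check\eta\geq d$.}

\vspace{1mm}

{\it Proof.} Take $\phi=\max\{w,0\}$ in the first case and $\phi=\min\{w,0\}$ in the
second. In both cases the last term in (\ref{eq:main}) is non-negative. We have
$\nabla\phi=\nabla w$ where $\phi\neq0$, and $\nabla\phi=0$ a.e.\ elsewhere. Thus
(\ref{eq:coer}) yields
\[
m'\geq c\int_0^1|\nabla\phi|^2\,\D p .
\]
Since $v\phi=u\,w_q\phi=u\,\phi_q\phi$ a.e., we also have
$m^2\leq C\int_0^1|\nabla\phi|^2\,\D p$. Hence $m\equiv0$ by (\ref{eq:ric}). Then
$\nabla\phi=0$ a.e., and $\phi\equiv0$ because $\phi(q,0)=0$. \hfill$\Box$

\vspace{1mm}

The third choice is Moser's logarithmic one \cite{M}. It is combined with the familiar
computation showing that a point in the plane has zero capacity.

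\vspace{1mm}

\noindent{\sc Proposition 3.} {\it Let ${\cal R}(s)=r$. If $\eta-d$ does not change
sign and vanishes at some $x_0$, then $w\equiv0$, and so the solution is a stream
one.}

\vspace{1mm}

{\it Proof.} Here $b=d$ by (\ref{eq:bd}). Choose $\sigma=\pm1$ so that
$\sigma(\eta-d)\geq0$. Then $z=\sigma w\geq0$ by Proposition~2. In polar coordinates
$(\rho,\theta)$ centred at $(x_0,1)$ we have $z\leq L\rho$, where $L$ is the Lipschitz
constant of $w$.

Suppose that $z\not\equiv0$. Then $z\geq\kappa>0$ on a closed arc
$\{\rho=a,\ \theta\in I\}\subset S$ with $|I|>0$. The sector
$K=\{\rho\leq a,\ \theta\in I\}$ does not meet the bottom. Hence there is a
non-negative $\chi\in C_0^1(\RR^2)$ equal to $1$ on $K$ and to $0$ for $p=0$. For
$\epsilon>0$ put
\[
g=\log(z+\epsilon),\qquad \phi=\sigma\chi^2/(z+\epsilon).
\]
Now $m$ has compact support and the last term in (\ref{eq:main}) is non-positive.
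Integrating (\ref{eq:main}) over $\RR$, we get $\iint_SF\cdot\nabla\phi\geq0$, that
is,
\[
\iint_S\frac{\chi^2\,F\cdot\nabla w}{(z+\epsilon)^2}
\leq2\sigma\iint_S\frac{\chi\,F\cdot\nabla\chi}{z+\epsilon}\,.
\]
By (\ref{eq:coer}), this implies
$\iint_S\chi^2|\nabla g|^2\leq C\iint_S\chi\,|\nabla g|\,|\nabla\chi|$. The
Cauchy--Schwarz inequality then gives
\begin{equation}
\iint_K|\nabla g|^2\leq C\iint_S|\nabla\chi|^2 , \label{eq:log}
\end{equation}
where $C$ does not depend on $\epsilon$. On the other hand, for $\theta\in I$ and small
$\epsilon$,
\[
0<\log\frac{\kappa}{(L+1)\epsilon}\leq g(a,\theta)-g(\epsilon,\theta)
\leq\Big(\log\frac a\epsilon\Big)^{1/2}
\Big(\int_\epsilon^a g_\rho^2\,\rho\,\D\rho\Big)^{1/2}.
\]
Squaring this and integrating over $I$, we find that the left-hand side of
(\ref{eq:log}) is at least $c\log(1/\epsilon)$ for all small $\epsilon$. This is a
contradiction. \hfill$\Box$

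\subsection{Proof of assertions (1)--(3)}

Let the solution be a non-stream one. Proposition~2 and formula (\ref{eq:bd}) show
that for $s>s_0$
\begin{equation}
b(s)=\check\eta\ \Longrightarrow\ {\cal R}(s)\leq r,\qquad\quad
b(s)=\hat\eta\ \Longrightarrow\ {\cal R}(s)\geq r . \label{eq:two}
\end{equation}

{\it Assertion} (1). For $s=s_c$ we have $\Phi(1)=1$, and the hypothesis of
Proposition~1 reduces to $b(s_c)\leq d(s_c)$, that is, to $r\leq r_c$. Hence $r>r_c$.

If $\check\eta<d_-=b(s_-)$, then $\check\eta=b(s)$ for some $s>s_-$. For this $s$ we
have ${\cal R}(s)>r$, contrary to (\ref{eq:two}). Thus $\eta\geq d_-$, and
Proposition~3 with $s=s_-$ shows that $\eta>d_-$ everywhere.

\vspace{1mm}

{\it Assertion} (2). For $s=s_+$ we have $\Phi(1)>1$ and $b=d=d_+$, and the hypothesis
of Proposition~1 reduces to $\eta\geq d_+$. Hence $\check\eta<d_+$.

If $\hat\eta<d_+$, then $b(s_-)<\hat\eta<b(s_+)$ by assertion (1), and so
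$\hat\eta=b(s)$ for some $s\in(s_+,s_-)$. For this $s$ we have ${\cal R}(s)<r$,
contrary to (\ref{eq:two}). Thus $\hat\eta\geq d_+$. If $\hat\eta$ is attained, then
equality is excluded by Proposition~3 with $s=s_+$.

\vspace{1mm}

{\it Assertion} (3). Here $s_0^2=2\Omega(1)$, and so $b(s_0)=3r/2$. Assertion (1) and
Bernoulli's equation (\ref{eq:ber}) give
\[
b(s_-)<\hat\eta\leq(3r-\delta^2)/2<b(s_0).
\]
Therefore $\hat\eta=b(s)$ for some $s\in(s_0,s_-)$. If $r\geq r_0$, then ${\cal R}<r$
throughout this interval, contrary to (\ref{eq:two}). Hence $r<r_0$, and Theorem~1 is
proved. \hfill$\Box$

\section{Concluding remarks}

Proposition~1 is the part of the argument shared with \cite{KKL,W}. The remainder of
the proof in \cite{KKL} is replaced by Propositions~2 and~3. The test functions in
these are classical; the simplification lies in applying them directly to the
nonlinear problem, with the comparison flow selected by $b(s)$ instead of $d(s)$.

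This selection has two effects. First, $b$ is an explicit quadratic function, and so
the required $s$ is found at once, whatever the behaviour of $d(s)$ near $s_0$. This
removes the three classes of vorticity distributions, and non-existence becomes a
repetition of the argument for $\hat\eta\geq d_+$. Second, Bernoulli's equation enters
as an inequality valid on the entire surface, and so no limits of derivatives along
extremising sequences are needed.

The H\"older conditions in (A) were never used: it suffices that $\nabla\psi$ be
bounded and continuous on $\bar D$ and that $\psi_y\geq\delta>0$. Like the theorem of
\cite{KKL}, Theorem~1 does not assert that $\hat\eta>d_+$ when the supremum is not
attained; for $C^{2,\gamma}$ solutions that inequality is proved in \cite{L}.

\end{document}
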